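\documentclass[11pt]{report}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}{Lemma}[chapter]
\newtheorem{proposition}{Proposition}[chapter]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[chapter]

\DeclareMathOperator{\vol}{vol}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\bs}{\backslash}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Elementary Bounds for Shifted Convolution Sums\\ and Twisted $L$-functions}
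\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the main estimate in Harcos's thesis
\emph{New Bounds for Automorphic $L$-functions}.

We bound shifted convolution sums for two holomorphic or Maass cusp forms of
any level and nebentypus. In every parameter the bound is at least as strong as
the original. The cancellation comes from applying Cauchy's inequality against
the Poincar\'e series of a box. Its only arithmetic source is Kloosterman's
elementary estimate with exponent $3/4$, which we prove. The argument needs no
circle method, Vorono\"\i\ formula, Weil bound, spectral decomposition, mixing
or representation theory.

We then recover the subconvex bound of the thesis for character twists, again
with full uniformity.
\end{abstract}

\chapter{Introduction}

\section{Prologue}

Averaging the square of an $L$-function over a family produces correlations
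between its coefficients. For $L$-functions of degree two these take the form
\[
D_f(a,b;h)=\sum_{\substack{m,n\geq1\\ am\pm bn=h}}
\lambda_\phi(m)\lambda_\psi(n)f(am,bn),
\]
where $\lambda_\phi$ and $\lambda_\psi$ are the normalized Fourier coefficients
of two cusp forms. By the amplification method of Duke, Friedlander and Iwaniec
\cite{DFI1}, a power saving in these sums, suitably uniform in $a$, $b$ and
$h$, gives a subconvex bound for character twists. Our aim is to obtain such a
saving with as few tools as possible.

\section{Shifted convolution sums and the circle method}

The analogous sums of the divisor function were evaluated in \cite{DFI2}. Harcos
\cite{Ha1,Ha2} carried the method over to cusp forms of any level $N$ and
nebentypus. Let $|\tilde\mu|$ and $|\tilde\nu|$ be the Archimedean sizes of the
forms (see Section~\ref{sec:coeff}), let $P,X,Y\geq1$, and suppose that
\begin{equation}\label{eq:f}
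x^iy^jf^{(i,j)}(x,y)\ll_{i,j}P^{i+j}
\Bigl(1+\frac xX\Bigr)^{-1}\Bigl(1+\frac yY\Bigr)^{-1},\qquad x,y>0,
\end{equation}
for all $i,j\geq0$. Theorem~3.1 of the thesis \cite{Ha2} says that, for
positive integers $a,b,h$ with $(a,b)=1$,
\begin{equation}\label{eq:H1}
D_f(a,b;h)\ll_\ep P^{11/10}N^{9/5}|\tilde\mu\tilde\nu|^{9/5+\ep}
(ab)^{-1/10}(X+Y)^{1/10}(XY)^{2/5+\ep}.
\end{equation}
Its application is Theorem~4.1 there: if $\phi$ is primitive, $\chi$ is a
primitive character of conductor $q$ prime to $N$, and $\Re s=1/2$, then
\begin{equation}\label{eq:H2}
L(s,\phi\otimes\chi)\ll_\ep
|s|^{1+\ep}N^{9/8+\ep}|\tilde\mu|^{27/20+\ep}q^{1/2-1/54+\ep}.
\end{equation}
We regard \eqref{eq:H1}, with its consequence \eqref{eq:H2}, as the main result
of the thesis, and we shall prove both. We neither use nor reprove its chapters
on the approximate functional equation and on a hypergeometric transform.

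The proof of \eqref{eq:H1} in \cite{Ha2} combines Jutila's circle method
\cite{Ju}, a uniform Wilton bound, Vorono\"\i\ summation in both variables,
Weil's bound, and uniform estimates for Bessel functions. Stronger bounds follow
from a more general Vorono\"\i\ formula (Michel \cite{Mi}), or from a spectral
treatment of the resulting Kloosterman sums (Blomer \cite{Bl}). For a fixed form
and prime $q$, the Burgess exponent $3/8$ can be reached in \eqref{eq:H2} by the
trivial delta method \cite{AHLS}, which keeps Vorono\"\i\ summation and bypasses
the sums $D_f$.

\section{Shifted convolution sums and spectral theory}

Selberg \cite{Se} viewed a shifted convolution sum as a Fourier coefficient of
the product of two forms, and expanded the product spectrally; see also Sarnak
\cite{Sa}. Chapter~5 of \cite{Ha2} shows that for Maass forms the weight zero
version of this method misses natural test functions. Blomer and Harcos
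\cite{BH}, building on work of Motohashi, obtained all test functions by passing
to the group and using the Kirillov model. They point out that Venkatesh's
Theorem~3.2 in \cite{Ve} can replace the spectral expansion if a weaker saving
suffices. That route rests on the Kirillov model, Sobolev norms, a spectral gap
and quantitative mixing.

\section{Shifted convolution sums and Poincar\'e series}

We also start from a Fourier coefficient of a product. However, we use only that
the product is automorphic, bounded and Lipschitz. We thicken the horocycle to a
box, fold the box into a Poincar\'e series, and apply Cauchy's inequality. The
squared norm of the series is a diagonal term plus a finite sum of Kloosterman
sums, and the accompanying integrals can be estimated trivially. A general
weight $f$ is then recovered by an explicit average of translates. Both kinds of
cusp forms, both signs, and all relative sizes of $X$ and $Y$ are treated
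together.

The separate ideas are old. Poincar\'e series and Kloosterman sums were used to
bound Fourier coefficients by Petersson \cite{Pe} and Selberg \cite{Se}; for a
convolution sum paired with a holomorphic Poincar\'e series, see also
\cite[Section~3]{BKY}. Thickening a horocycle is Margulis's device, used in
\cite{Ve} together with mixing. The average of translates is a form of
Calder\'on's reproducing formula \cite{Ca}, and it plays the role that the
Kirillov model has in \cite{BH}. The fourth moment argument of
Section~\ref{sec:kloosterman} is Kloosterman's \cite{Kl}, and the amplifier of
Chapter~\ref{ch:twists} is that of \cite{DFI1}. Our contribution is to combine
these into a short proof with full uniformity. We claim no record exponent.

Throughout, $e(x)=e^{2\pi ix}$ and $\ep>0$ is arbitrarily small. Implied
constants may depend on $\ep$, on the exponent $\theta$ introduced below, and on
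the constants in \eqref{eq:f}. Other dependence is shown by a subscript.

\chapter{Shifted convolution sums and Poincar\'e series}

\section{Overview}

We shall prove the following estimate. The normalization of the coefficients is
that of \cite{Ha2}, and is recalled in Section~\ref{sec:coeff}.

\begin{theorem}\label{th:1}
Let $\phi$ and $\psi$ be holomorphic or Maass cusp forms of level $N$, with any
nebentypus characters and with Archimedean sizes $|\tilde\mu|$ and
$|\tilde\nu|$. Let $a,b\geq1$ and $h\neq0$ be integers, and let $f$ be a $C^1$
function satisfying \eqref{eq:f} for $i+j\leq1$. Put
$Q=P+|\tilde\mu|+|\tilde\nu|$. Then, for any fixed $0<\theta<1/9$,
\begin{equation}\label{eq:main}
D_f(a,b;h)\ll P^{1/2}\bigl(N|\tilde\mu\tilde\nu|\bigr)^{3/2}
\Bigl(\frac{XY}{ab}\Bigr)^{1/2}
\Bigl(\frac{NabQ^3}{\min(X,Y)}\Bigr)^{\theta}(NXY)^\ep.
\end{equation}
\end{theorem}

\begin{remark}
We shall see that $|\tilde\mu|,|\tilde\nu|\gg1$, so that
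$Q\ll P|\tilde\mu\tilde\nu|$. The choice $\theta=1/10$ therefore gives
\[
D_f(a,b;h)\ll P^{4/5}N^{8/5+\ep}|\tilde\mu\tilde\nu|^{9/5}
(ab)^{-2/5}(X+Y)^{1/10}(XY)^{2/5+\ep},
\]
which implies \eqref{eq:H1}.
\end{remark}

All the cancellation is produced in Section~\ref{sec:horocycle}, where cusp
forms do not appear. Section~\ref{sec:coeff} supplies two lemmas that control
the dependence on the forms. We prove the theorem for weights supported in a
dyadic box in Section~\ref{sec:weight}, and in general in
Section~\ref{sec:dyadic}. Kloosterman's estimate is proved in
Section~\ref{sec:kloosterman}.

\section{Integrals over closed horocycles}\label{sec:horocycle}

In $G=\SL_2(\RR)$ we write
\[
\bn(x)=\mat1x01,\quad \ba(y)=\mat{y^{1/2}}00{y^{-1/2}},\quad
\bb(u,v)=\mat{1/v}0uv,\quad \bw(c)=\mat0{-1/c}c0.
\]
A matrix with positive lower right entry is uniquely of the form
\begin{equation}\label{eq:coord}
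g=\bn(x)\bb(u,v)=\mat{1/v+xu}{xv}uv,
\end{equation}
and in these coordinates Haar measure is $dg=dx\,du\,dv$. For a Dirichlet
character $\omega$ modulo $M$ and $\gamma\in\Gamma_0(M)$ with lower right entry
$d$, we put $\omega(\gamma)=\omega(d)$.

\begin{proposition}\label{prop:horocycle}
Let $F:G\to\CC$ be continuous, with $|F|\leq1$ and
$F(\gamma g)=\omega(\gamma)F(g)$ for $\gamma\in\Gamma_0(M)$. Suppose that, for
some $\alpha>0$ and $\beta\geq1$,
\begin{equation}\label{eq:lip}
|F(g\bb(u,v))-F(g)|\leq\alpha|u|+\beta|v-1|,
\qquad g\in G,\quad u\in\RR,\quad |v-1|\leq\tfrac12.
\end{equation}
Then, for any integer $h\neq0$ and any fixed $0<\theta<1/9$,
\[
I:=\int_0^1F(\bn(x))e(-hx)\,dx\ll(M|h|)^\ep(M\alpha\beta)^\theta.
\]
\end{proposition}

\begin{proof}
Put $\eta=(M\alpha\beta)^{1/9}$. As $|I|\leq1$, we may assume $\eta\leq1/2$. Let
\[
U=\eta/\alpha,\qquad\delta=\eta/\beta,\qquad
\Omega=[-U,U]\times[1-\delta,1+\delta],
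\]
so that $M/(\delta U)=\eta^7$ and $M/U\leq\eta^8$. Define $\Theta(g)=e(-hx)$ if
$g$ has the form \eqref{eq:coord} with $(u,v)\in\Omega$, and $\Theta(g)=0$
otherwise. With $\Gamma=\Gamma_0(M)$ and $\Gamma_\infty=\bn(\ZZ)$, form the
Poincar\'e series
\[
\PP(g)=\sum_{\gamma\in\Gamma_\infty\bs\Gamma}\omega(\gamma)\Theta(\gamma g).
\]
The number of nonzero terms is bounded in $g$, because $\Theta$ has compact
support modulo $\Gamma_\infty$. By \eqref{eq:lip} and unfolding,
\[
I+O(\eta)=\frac1{|\Omega|}\int_{\Gamma_\infty\bs G}F\Theta\,dg
=\frac1{|\Omega|}\int_{\Gamma\bs G}F\PP\,dg.
\]
Since $\vol(\Gamma\bs G)\ll M^{1+\ep}$, Cauchy's inequality gives
\begin{equation}\label{eq:cauchy}
|I|^2\ll\eta^2+M^{1+\ep}|\Omega|^{-2}\|\PP\|_2^2.
\end{equation}

Unfolding again, we have
\[
\|\PP\|_2^2=\sum_{\gamma\in\Gamma_\infty\bs\Gamma}\omega(\gamma)
\int_{\Gamma_\infty\bs G}\overline{\Theta(g)}\,\Theta(\gamma g)\,dg.
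\]
The cosets are indexed by their bottom rows $(c,d)$. The row $(0,1)$ contributes
$|\Omega|$, and $(0,-1)$ contributes nothing. If $c\neq0$, then
$\gamma=\bn(\bar d/c)\bw(c)\bn(d/c)$, where the upper left entry $\bar d$ of
$\gamma$ is an inverse of $d$ modulo $c$. Summing $d$ over a residue class
modulo $c$ extends the integral to $G$. We replace $g$ by $\bn(-d/c)g$ and use
$\Theta(\bn(t)g)=e(-ht)\Theta(g)$ to obtain
\[
\|\PP\|_2^2=|\Omega|+\sum_{\substack{c\neq0\\ M\mid c}}J_c
\sum_{\substack{d\bmod c\\(d,c)=1}}\omega(d)\,e\Bigl(-\frac{h(d+\bar d)}c\Bigr),
\qquad J_c=\int_G\overline{\Theta(g)}\,\Theta(\bw(c)g)\,dg.
\]
By \eqref{eq:coord}, the bottom row of $\bw(c)g$ is $(c/v+cxu,\,cxv)$. Hence the
integrand of $J_c$ vanishes unless
\[
(u,v)\in\Omega,\qquad |cxv-1|\leq\delta,\qquad |c/v+cxu|\leq U.
\]
The second condition confines $x$ to an interval of length at most
$4\delta/|c|$, and it implies $|cx|\leq3$. The third then forces $|c|\leq6U$.
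Thus $|J_c|\leq4\delta|\Omega|/|c|$, and $J_c=0$ for $|c|>6U$.

The sum over $d$ is $\ll|c|^{3/4+\ep}(h,c)^{1/4}$ by
Lemma~\ref{lem:kloosterman}. For $|c|=Mr$ we have $(h,c)/|c|\leq(h,r)/r$, and
\[
\sum_{r\leq R}\Bigl(\frac{(h,r)}r\Bigr)^{1/4}
\leq\sum_{j\mid h}\ \sum_{r\leq R/j}r^{-1/4}\ll|h|^\ep R^{3/4}.
\]
Consequently
$\|\PP\|_2^2\ll|\Omega|\bigl(1+\delta(U|h|)^\ep(U/M)^{3/4}\bigr)$. As
$|\Omega|=4\delta U$, \eqref{eq:cauchy} becomes
\[
|I|^2\ll\eta^2+(M|h|)^{2\ep}
\Bigl\{\frac M{\delta U}+\Bigl(\frac MU\Bigr)^{1/4-\ep}\Bigr\}
\ll(M|h|)^{2\ep}\eta^{2-8\ep}.
\]
It remains to take $\ep$ so small that $1-4\ep\geq9\theta$.
\end{proof}

\section{Normalized Fourier coefficients}\label{sec:coeff}

Let $\phi\neq0$ be a cusp form for $\Gamma_0(N)$ with nebentypus $\chi_\phi$.
Either $\phi$ is holomorphic of weight $k\geq1$, and we set $i\mu=(k-1)/2$, or
it is a Maass form of weight $k=0$ and eigenvalue $1/4+\mu^2$. This eigenvalue
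is positive, since a harmonic cusp form vanishes by the maximum principle. The
\emph{Archimedean size} of $\phi$ is $|\tilde\mu|=|1/2+i\mu|$. It will be
convenient to work with
\[
T=T_\phi=2+|\mu|.
\]
Multiply $\phi$ by a positive constant so that
$\int_{\Gamma_0(N)\bs\HH}y^{k-2}|\phi|^2\,dx\,dy=N$. The \emph{normalized
Fourier coefficients} of \cite[Section~3.2]{Ha2} are then determined by
\begin{equation}\label{eq:fourier}
y^{k/2}\phi(x+iy)=y^{1/2}\sum_{n\neq0}\lambda_\phi(n)\kappa_\phi(2\pi|n|y)e(nx),
\end{equation}
where
\[
\kappa_\phi(t)=\begin{cases}
\Gamma(k)^{-1/2}(2t)^{(k-1)/2}e^{-t}&\text{for a holomorphic form,}\\[2pt]
\bigl(\cosh(\pi\mu)/4\pi\bigr)^{1/2}K_{i\mu}(t)&\text{for a Maass form.}
\end{cases}
\]
In the first case only $n>0$ occurs. For $g\in G$ with bottom row $(c,d)$, put
\[
\phi_g(z)=(cz+d)^{-k}\phi(gz),\qquad\Phi(g)=\phi_g(i).
\]
Then $\Phi(\gamma g)=\chi_\phi(\gamma)\Phi(g)$ for $\gamma\in\Gamma_0(N)$, and
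$\Phi(g\bn(x)\ba(y))=y^{k/2}\phi_g(x+iy)$. As $\phi$ is cuspidal, $|\Phi|$
attains a maximum $\|\Phi\|_\infty$.

\begin{lemma}\label{lem:sup}
We have $\|\Phi\|_\infty\ll N^{3/4}T$. Moreover, for $g\in G$,
$p=\bn(t)\ba(y)$, $u\in\RR$ and $|v-1|\leq1/2$,
\begin{equation}\label{eq:Philip}
\Phi(g\bb(u,v)p)-\Phi(gp)\ll T\|\Phi\|_\infty
\Bigl\{\Bigl(y+\frac{t^2}y\Bigr)|u|+\Bigl(1+\frac{|t|}y\Bigr)|v-1|\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
We use a standard interior estimate for the Euclidean Laplacian: if
$\Delta w=Vw$ on the unit disc and $|V|+|\nabla V|\ll1$, then
$|w(0)|+|\nabla w(0)|\ll\|w\|_{L^2}$. (Apply the bound
$\|w\|_{H^{j+2}}\ll\|\Delta w\|_{H^j}+\|w\|_{L^2}$ of \cite[Section~6.3.1]{Ev}
on shrinking discs for $j=0,1$, and then the embedding $H^3\subset C^1$.)

Now $y^2\Delta\phi_g=-\lambda\phi_g$ with $\lambda=0$ or $\lambda=1/4+\mu^2$. So
the estimate applies, after rescaling, on the Euclidean disc $D$ with centre
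$z=x+iy$ and radius $y/T$. On $D$ we have $(\Im z')^k\asymp y^k$, because
$k\leq2T$. Writing $dm$ for hyperbolic area, so that $m(D)\asymp T^{-2}$, we get
\begin{equation}\label{eq:local}
y^{k/2}\Bigl(|\phi_g(z)|+\frac yT|\nabla\phi_g(z)|\Bigr)
\ll T\Bigl(\int_D(\Im z')^k|\phi_g(z')|^2\,dm(z')\Bigr)^{1/2}
\ll\|\Phi\|_\infty.
\end{equation}
For $g'$ with bottom row $(c,d)$ we have $\Phi(gg')=(ci+d)^{-k}\phi_g(g'i)$. By
\eqref{eq:local} at $z=i$, the derivative of this function at $g'=1$ is
$O(T\|\Phi\|_\infty)$, uniformly in $g$. Hence
\[
\Phi(gg')-\Phi(g)\ll T\|\Phi\|_\infty\|g'-1\|
\]
for $g'$ near the identity, and trivially for all other $g'$. This gives
\eqref{eq:Philip}, since
\[
p^{-1}\bb(u,v)p=\mat{1/v-tu}{\bigl(t(1/v-v)-t^2u\bigr)/y}{uy}{v+tu}.
\]

Next choose $\sigma\in\SL_2(\ZZ)$ and $z=x+iy$ with $y\geq1/2$ such that
$\|\Phi\|_\infty=y^{k/2}|\phi_\sigma(z)|$. If $\sigma=\smat{a'}{*}{c}{*}$, then
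$\sigma\bn(j)\sigma^{-1}$ has bottom row $(-jc^2,1+ja'c)$. For $j\in\ZZ$ this
matrix lies in $\Gamma_0(N)$ exactly when $\ell=N/(N,c^2)$ divides $j$, and
$\phi_\sigma$ has the period $\ell'=N/(N,c)$. Note that
\[
\ell'/\ell\leq\min\bigl((N,c),N/(N,c)\bigr)\leq N^{1/2}.
\]
By cuspidality $\phi_\sigma$ has mean zero over a period. The gradient bound in
\eqref{eq:local} therefore gives
$\|\Phi\|_\infty\ll\ell'(T/y)\|\Phi\|_\infty$. In other words, the disc $D$
around $z$ has radius $y/T\ll\ell'$.

Given $z'\in D$, we count the $\gamma\in\sigma^{-1}\Gamma_0(N)\sigma$ with
$\gamma z'\in D$. The bottom row $(c',d')$ satisfies $|c'z'+d'|^2\leq3$, and
$\Im z'\geq1/4$, so there are $O(1)$ such rows. Matrices with the same bottom
row differ by a translation in $\ell\ZZ$. The count is thus
$O(\ell'/\ell)=O(N^{1/2})$. It follows that the integral in \eqref{eq:local},
with $g=\sigma$, is $O(N^{3/2})$, whence $\|\Phi\|_\infty\ll N^{3/4}T$.
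\end{proof}

To recover the weight $f$ we shall need just one value of the Laplace transform
of $\kappa_\phi$.

\begin{lemma}\label{lem:laplace}
We have $T\asymp|\tilde\mu|$ and
$\displaystyle c_\phi:=\int_0^\infty\kappa_\phi(t)e^{-t/T}\,dt\gg1$.
\end{lemma}

\begin{proof}
\emph{Case 1: holomorphic forms.} Here $T\asymp k=2|\tilde\mu|$, and the
duplication formula gives
\[
c_\phi=\pi^{1/4}\biggl(\frac{\Gamma(\frac{k+1}2)}{\Gamma(\frac k2)}\biggr)^{1/2}
\Bigl(1+\frac1T\Bigr)^{-(k+1)/2}\gg1.
\]

\emph{Case 2: Maass forms.} Suppose first that $\mu$ is not real, so that
$i\mu=\pm r$ with $0<r<1/2$. Fix $h$ with $\lambda_\phi(h)\neq0$. By
\eqref{eq:Philip}, Proposition~\ref{prop:horocycle} applies to
$F(g)=\Phi(g\ba(y))/\|\Phi\|_\infty$ with $\alpha\asymp y$ and $\beta\asymp1$.
It shows that $y^{1/2}K_r(2\pi|h|y)\ll_{\phi,h}y^{1/10}$. As
$K_r(t)\asymp_rt^{-r}$ for $t\to0$, we conclude that $r\leq2/5$. Thus for every
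Maass form $T\asymp|\tilde\mu|$ and $\cosh\pi\mu\asymp e^{\pi|\mu|}$.

Define $\vartheta\in[\pi/3,\pi/2]$ by $\cos\vartheta=1/T$, so that
$\vartheta=\pi/2+O(1/T)$. By \cite[6.611.3]{GR}, read as a limit when $\mu=0$,
\[
\int_0^\infty K_{i\mu}(t)e^{-t\cos\vartheta}\,dt
=\frac{\pi\sinh\mu\vartheta}{\sin\vartheta\,\sinh\pi\mu}\asymp e^{-\pi|\mu|/2}.
\]
Hence $c_\phi\asymp1$.
\end{proof}

\section{Recovering the weight function}\label{sec:weight}

In this section $f$ is supported in $[A,2A]\times[B,2B]$, where $A,B>0$, and
\begin{equation}\label{eq:box}
f\ll1,\qquad f^{(1,0)}\ll P/A,\qquad f^{(0,1)}\ll P/B.
\end{equation}
We shall prove \eqref{eq:main} with $A,B$ in place of $X,Y$. We may assume that
the sum is not empty, so that $A,B\geq1/2$ and $ab,|h|\ll AB$. We may also
assume $B\leq A$, because $am\pm bn=h$ is equivalent to $bn\pm am=\pm h$.

Let $\Psi^+$ be the lift of $\psi$ to $G$, and put
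$\Psi^-(g)=\Psi^+(\iota g\iota)$ with $\iota=\smat{-1}001$. Conjugation by
$\iota$ only changes the signs of the off-diagonal entries. Hence $\Psi^-$ has
the same automorphy as $\Psi^+$ and also satisfies Lemma~\ref{lem:sup}, while
$e(nx)$ becomes $e(-nx)$ in its expansion \eqref{eq:fourier}. For $y_1,y_2>0$
and $t\in\RR$, consider
\[
F(g)=\Phi\bigl(\ba(a)\,g\,\ba(y_1)\bigr)\,
\Psi^\pm\bigl(\ba(b)\,g\,\bn(t)\ba(y_2)\bigr).
\]
This function transforms by $\chi_\phi\chi_\psi$ under $\Gamma_0(M)$, where
$M=Nab$. By \eqref{eq:fourier}, the integral
$I(y_1,y_2,t)=\int_0^1F(\bn(x))e(-hx)\,dx$ is the absolutely convergent series
\[
I(y_1,y_2,t)=\sqrt{aby_1y_2}\sum_{\substack{m,n\neq0\\am\pm bn=h}}
\lambda_\phi(m)\lambda_\psi(n)\,
\kappa_\phi(2\pi a|m|y_1)\,\kappa_\psi(2\pi b|n|y_2)\,e(\pm bnt).
\]

Extend $f$ by zero to $\RR^2$. With $\xi'=h\mp\xi$, define
\[
E(\xi)=\xi'\xi\,f(\xi',\xi)
\exp\Bigl(-\frac{2\pi\xi'y_1}{T_\phi}-\frac{2\pi\xi y_2}{T_\psi}\Bigr),
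\qquad \hat E(t)=\int_\RR E(\xi)e(\mp\xi t)\,d\xi.
\]
Both functions depend on $y_1,y_2$. As $E$ is $C^1$ with compact support,
$\hat E$ is integrable. Integrating the series against $\hat E(t)\,dt$ replaces
$e(\pm bnt)$ by $E(bn)$, which leaves a finite sum over $m,n\geq1$. For every
$\xi>0$ we have
\[
\int_0^\infty\xi\,\kappa_\phi(2\pi\xi y)e^{-2\pi\xi y/T_\phi}\,dy
=\frac{c_\phi}{2\pi},
\]
and likewise for $\psi$. We arrive at the identity
\begin{equation}\label{eq:identity}
\frac{c_\phi c_\psi}{4\pi^2}\sqrt{ab}\,D_f(a,b;h)=
\int_0^\infty\!\!\int_0^\infty\!\!\int_\RR
\hat E(t)\,I(y_1,y_2,t)\,dt\,\frac{dy_1\,dy_2}{\sqrt{y_1y_2}}.
\end{equation}

To estimate the right hand side, write
\[
t=\frac{Pr_0}B,\qquad y_1=\frac{T_\phi r_1}A,\qquad y_2=\frac{T_\psi r_2}B,
\qquad H=r_1+r_2+\frac1{r_2}.
\]
By \eqref{eq:Philip} and $B\leq A$, the function
$F/(\|\Phi\|_\infty\|\Psi^\pm\|_\infty)$ satisfies \eqref{eq:lip} with
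\begin{align*}
\alpha&\asymp T_\phi y_1+T_\psi\Bigl(y_2+\frac{t^2}{y_2}\Bigr)
\ll\frac{Q^2}B(1+|r_0|)^2H,\\
\beta&\asymp T_\phi+T_\psi\Bigl(1+\frac{|t|}{y_2}\Bigr)\ll Q(1+|r_0|)H.
\end{align*}
Proposition~\ref{prop:horocycle} and Lemma~\ref{lem:sup} now give
\begin{equation}\label{eq:Ibound}
I(y_1,y_2,t)\ll N^{3/2}T_\phi T_\psi(M|h|)^\ep
\Bigl(\frac{MQ^3}B\Bigr)^\theta(1+|r_0|)^{1/3}H^{2/9}.
\end{equation}
The function $E$ is supported in $[B,2B]$. By \eqref{eq:box} and $B\leq A$, it
satisfies $|E|+(B/P)|E'|\ll ABe^{-r_1-r_2}$. Cauchy's inequality and
Plancherel's theorem yield
\begin{equation}\label{eq:Ebound}
\begin{split}
\int_\RR|\hat E(t)|(1+|r_0|)^{1/3}\,dt
&\leq\Bigl(\int_\RR|\hat E(t)|^2(1+r_0^2)\,dt\Bigr)^{1/2}
\Bigl(\int_\RR\frac{(1+|r_0|)^{2/3}}{1+r_0^2}\,dt\Bigr)^{1/2}\\
&\ll B^{1/2}ABe^{-r_1-r_2}\cdot(P/B)^{1/2}=P^{1/2}ABe^{-r_1-r_2}.
\end{split}
\end{equation}
Finally, since $\frac29+\frac12<1$,
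\[
\int_0^\infty\!\!\int_0^\infty e^{-r_1-r_2}H^{2/9}\,
\frac{dy_1\,dy_2}{\sqrt{y_1y_2}}\ll\Bigl(\frac{T_\phi T_\psi}{AB}\Bigr)^{1/2}.
\]
Inserting \eqref{eq:Ibound} and \eqref{eq:Ebound} in \eqref{eq:identity}, and
using Lemma~\ref{lem:laplace}, we obtain the required bound
\begin{equation}\label{eq:boxbound}
D_f(a,b;h)\ll P^{1/2}\bigl(N|\tilde\mu\tilde\nu|\bigr)^{3/2}
\Bigl(\frac{AB}{ab}\Bigr)^{1/2}
\Bigl(\frac{NabQ^3}{\min(A,B)}\Bigr)^\theta(NAB)^\ep.
\end{equation}

\section{Dyadic decomposition}\label{sec:dyadic}

Let $f$ be as in Theorem~\ref{th:1}. The function $\kappa_\phi$ has no zero on
some interval $[t_0,2t_0]$, so Parseval's identity for the bounded function
\eqref{eq:fourier} gives $\sum_{x\leq n\leq2x}|\lambda_\phi(n)|^2\ll_\phi x$.
The same holds for $\psi$. By Cauchy's inequality, $D_f(a,b;h)$ converges
absolutely.

Fix a smooth $\rho$ supported in $[1,2]$ with
$\sum_{i\in\ZZ}\rho(2^{-i/2}x)=1$ for $x>0$. Then $f$ is the sum of the
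functions $f(x,y)\rho(x/A)\rho(y/B)$, where $A=uX$, $B=vY$, and $u,v$ run
through the integral powers of $\sqrt2$. Each piece satisfies \eqref{eq:box}
after multiplication by $(1+u)(1+v)$. By \eqref{eq:boxbound}, the pieces
contribute at most the right hand side of \eqref{eq:main} times
\[
\sum_{u,v}\frac{(uv)^{1/2+\ep}(u^{-\theta}+v^{-\theta})}{(1+u)(1+v)}\ll1.
\]
This proves Theorem~\ref{th:1}.\qed

\section{Bounds for Kloosterman sums}\label{sec:kloosterman}

It remains to prove the estimate used in Proposition~\ref{prop:horocycle}.
Kloosterman's argument works directly for every modulus and every character.

\begin{lemma}\label{lem:kloosterman}
Let $\omega$ be a Dirichlet character modulo $c\geq1$, and put
\[
S(m,n)=\sum_{\substack{x\bmod c\\(x,c)=1}}\omega(x)\,
e\Bigl(\frac{mx+n\bar x}c\Bigr).
\]
Then $S(h,h)\ll c^{3/4+\ep}(h,c)^{1/4}$ for every integer $h$.
\end{lemma}

\begin{proof}
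By orthogonality, $\sum_{m,n\bmod c}|S(m,n)|^4\leq c^2\mathcal N$, where
$\mathcal N$ counts the quadruples of units modulo $c$ with
\[
x_1+x_2\equiv x_3+x_4,\qquad\bar x_1+\bar x_2\equiv\bar x_3+\bar x_4.
\]
Multiplying the second congruence by $x_1x_2x_3x_4$ and eliminating $x_4$, we
get
\[
(x_1+x_2)(x_1-x_3)(x_2-x_3)\equiv0\pmod c.
\]
The three factors are therefore divisible by $c_1,c_2,c_3$, respectively, for
some factorization $c=c_1c_2c_3$. There are $O(c^\ep)$ factorizations, and each
allows $c^2$ triples of factors modulo $c$. A triple determines $2x_1$, so it
comes from at most two quadruples. Thus $\mathcal N\ll c^{2+\ep}$.

On the other hand, $|S(hx,h\bar x)|=|S(h,h)|$ for every unit $x$, and $hx$ takes
$\varphi(c/(h,c))$ values modulo $c$. Hence
$\varphi(c/(h,c))\,|S(h,h)|^4\ll c^{4+\ep}$, and the lemma follows.
\end{proof}

\chapter{Twists of cusp forms: a subconvex bound}\label{ch:twists}

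\section{Overview}

We shall deduce the following estimate from Theorem~\ref{th:1}. It implies
\eqref{eq:H2}, because $29/36<9/8$ and $10/9<27/20$.

\begin{theorem}\label{th:2}
Let $\phi$ be a primitive holomorphic or Maass cusp form of level $N$, with any
nebentypus and with Archimedean size $|\tilde\mu|$. Let $\chi$ be a primitive
character modulo $q$, where $(q,N)=1$. Then, for $\Re s=1/2$,
\[
L(s,\phi\otimes\chi)\ll
|s|^{1+\ep}N^{29/36+\ep}|\tilde\mu|^{10/9+\ep}q^{1/2-1/54+\ep}.
\]
\end{theorem}

Write $T=T_\phi\asymp|\tilde\mu|$, and let
$\lambda(n)=\lambda_\phi(n)/\lambda_\phi(1)$ be the Hecke eigenvalues, so that
$L(z,\phi\otimes\chi)=\sum_{n\geq1}\lambda(n)\chi(n)n^{-z}$ for $\Re z>1$. We
quote two standard facts, on which \cite{Ha2} also relies. The first is
Iwaniec's form of the Rankin--Selberg upper bound (\cite{Iw}; for general
nebentypus see \cite[Proposition~19.6]{DFI3} and \cite[Section~2]{HM}):
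\begin{equation}\label{eq:RS}
\sum_{n\leq x}|\lambda(n)|^2\ll x(xNT)^\ep,\qquad
|\lambda_\phi(1)|^{-1}\ll(NT)^\ep.
\end{equation}
The second is that $L(z,\phi\otimes\chi)$ is entire and satisfies the convexity
bound \cite[Chapter~5]{IK}:
\begin{equation}\label{eq:convex}
L(z,\phi\otimes\chi)\ll
\bigl(qN^{1/2}T(1+|z|)\bigr)^{\max(0,1-\Re z)+\ep},\qquad0\leq\Re z\leq2.
\end{equation}

In Section~\ref{sec:trunc} we truncate the Dirichlet series by means of
\eqref{eq:convex}; an approximate functional equation is not needed. In
Section~\ref{sec:amp} we estimate the truncated series by amplification. The
symbol $\lesssim$ will mean $\ll$ up to a factor $(|s|NTq)^\ep$.

\section{Truncating the Dirichlet series}\label{sec:trunc}

Note that $\frac12-\frac1{54}=\frac{13}{27}$. We choose
\[
L=q^{1/27}/T,\qquad R=q^{28/27}.
\]
If $L<1$, then \eqref{eq:convex} already gives
$L(s,\phi\otimes\chi)\lesssim|s|^{1/2}N^{1/4}Tq^{13/27}$. So we assume $L\geq1$.

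Fix a smooth function $w$ on $[0,\infty)$ which equals $1$ near $0$ and vanishes
on $[1,\infty)$. Its Mellin transform $\tilde w(z)$ decays rapidly in vertical
strips, and its only pole is a simple one at $z=0$ with residue $1$. By Mellin
inversion,
\[
\sum_{n\geq1}\frac{\lambda(n)\chi(n)}{n^s}w\Bigl(\frac nR\Bigr)
=\frac1{2\pi i}\int_{(1)}L(s+z,\phi\otimes\chi)R^z\tilde w(z)\,dz.
\]
Move the contour to $\Re z=-1/2$. The residue is $L(s,\phi\otimes\chi)$, and by
\eqref{eq:convex} the new integral is
\[
\lesssim qN^{1/2}T|s|R^{-1/2}=|s|N^{1/2}Tq^{13/27},
\]
which is admissible. The partition of unity of Section~\ref{sec:dyadic} splits
the left hand side into $O(\log2q)$ terms $Z^{-1/2}S$, where $1/2\leq Z\leq R$
and
\[
S=\sum_{n\geq1}\lambda(n)\chi(n)W(n),\qquad
W(x)=Z^{1/2}x^{-s}w(x/R)\rho(x/Z).
\]
Here $W$ is supported in $[Z,2Z]$, with $W\ll1$ and $W'\ll|s|/Z$.
Theorem~\ref{th:2} is therefore a consequence of the following bound.

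\begin{proposition}\label{prop:S}
Each of these sums satisfies
$|S|^2/Z\lesssim|s|^{5/6}N^{29/18}T^{20/9}q^{26/27}$.
\end{proposition}

\section{Amplification}\label{sec:amp}

We now prove Proposition~\ref{prop:S}. Let $L^*$ be the number of positive
integers $l\leq L$ prime to $q$. By M\"obius inversion,
$L^*\geq\max\bigl(1,L\varphi(q)/q-\tau(q)\bigr)\gg Lq^{-\ep}$. Put
\[
c(m)=\sum_{\substack{ln=m\\ 1\leq l\leq L}}\bar\chi(l)\lambda(n)W(n),
\]
so that $L^*S=\sum_m\chi(m)c(m)$. Cauchy's inequality over the residue classes
modulo $q$ gives
\begin{equation}\label{eq:amp}
L^2|S|^2\lesssim q\sum_{\substack{q\mid h\\|h|\leq2LZ}}D(h),\qquad
D(h)=\sum_{m_1-m_2=h}c(m_1)\overline{c(m_2)}.
\end{equation}
By the divisor bound and \eqref{eq:RS},
\[
D(0)\lesssim L\sum_n|\lambda(n)W(n)|^2\lesssim LZ.
\]
For $h\neq0$ we have
\[
D(h)=\sum_{l_1,l_2\leq L}\bar\chi(l_1)\chi(l_2)
\sum_{l_1n_1-l_2n_2=h}\lambda(n_1)\overline{\lambda(n_2)}\,
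W(n_1)\overline{W(n_2)}.
\]
The cusp form $\psi(z)=\overline{\phi(-\bar z)}$ has normalized coefficients
$\overline{\lambda_\phi(n)}$. Hence the inner sum equals
$|\lambda_\phi(1)|^{-2}D_f(l_1,l_2;h)$ with
$f(x,y)=W(x/l_1)\overline{W(y/l_2)}$. We apply Theorem~\ref{th:1} with
$X=2l_1Z$, $Y=2l_2Z$, $P=2|s|$ and $\theta$ close to $1/9$. Then $Q\ll|s|T$ and
$l_1l_2/\min(X,Y)\leq L/Z$. By \eqref{eq:RS}, the inner sum is
\[
\lesssim|s|^{1/2}N^{3/2}T^3Z\Bigl(\frac{N|s|^3T^3L}Z\Bigr)^{1/9}
=CL^{1/9}Z^{8/9},\qquad C=|s|^{5/6}N^{29/18}T^{10/3}.
\]
There are at most $L^2$ pairs $(l_1,l_2)$, and at most $4LZ/q$ nonzero shifts in
\eqref{eq:amp}. As $Z\leq R$, we conclude that
\[
\frac{|S|^2}Z\lesssim\frac qL+CL^{10/9}R^{8/9}
=\bigl(T+CT^{-10/9}\bigr)q^{26/27}.
\]
This proves Proposition~\ref{prop:S}, and with it Theorem~\ref{th:2}.\qed

\end{document}
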